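\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\begin{document}

\title{Removal of the negative-sign problem in frustrated spin-dimer magnets of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that frustrated $S=1/2$ dimer magnets have sign-free quantum Monte Carlo weights on any lattice and at all temperatures, under explicit conditions on the bonds. Let $J$ be the intradimer exchange and $J'$ the total interdimer exchange per spin. If the Hamiltonian is invariant under interchanging the two spins in all dimers at once, $J'\le J$ suffices. This range contains the symmetrized three-dimensional model of KCuCl$_3$. Without that symmetry, and in a magnetic field $B$, $J'\le(J-|B|)/70$ suffices, and there is no Trotter error. The second construction also admits Ising bonds of arbitrary strength. It applies even to Hamiltonians whose off-diagonal elements cannot be made nonpositive by any choice of dimer basis.
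\end{abstract}
\maketitle

Magnets built from antiferromagnetic dimers are the simplest quantum spin systems with an excitation gap. Their exchange constants are found by comparing measurements with a model Hamiltonian, and the quantum Monte Carlo (QMC) method is the natural tool for this purpose. The bonds between the dimers, however, are often frustrated. The Monte Carlo weights then take both signs, and the statistical error grows exponentially with the size and the inverse temperature $\beta$.

Nakamura and Okamoto \cite{NO} analyzed the susceptibility of KCuCl$_3$ by simulating frustrated double spin chains in a dimer basis with spin-reversal symmetry. Their best model was a strongly dimerized ladder. They pointed out that an isolated double chain cannot account for the transverse dispersion, and later work showed that the dimers form a three-dimensional network \cite{Cavadini,MM}. The sign cancellation used in Ref.~\cite{NO} does not reach such a network. It rests on a nonlocal transformation along the chain, and it fails in a magnetic field. Nakamura left its extension to higher dimensions as an open problem \cite{Nakamura}.

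Several partial answers are known. The singlet-triplet basis removes the sign in ladders and bilayers whose direct and crossed bonds obey special equalities \cite{Honecker,Alet}. For other couplings, dimer bases and numerically optimized bases reduce the problem but generally leave a residual sign \cite{Wessel,Hangleiter,Murota,Herz}. Cluster expansions give algorithms at high temperature \cite{SA}, at low temperature close to a classical model \cite{HM}, and below a coupling threshold that depends on the temperature \cite{MW}. Their weights are signed, and sampling them directly has an exponential sign problem even where the expansion converges \cite{SA}.

In this paper, we construct nonnegative weights in three ranges of couplings. None of the conditions involves the dimension, the size, or the temperature, and the lattice need not be bipartite. All results are analytic, and no simulation is reported.

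Our system consists of $N$ dimers, each made of two $S=1/2$ spins $\bs_i$ and $\bt_i$:
\begin{align}
\HH={}&\sum_i\left[J_i\,\bs_i\cdot\bt_i-B(\sigma_i^z+\tau_i^z)\right]\nonumber\\
&+\sum_{\langle ab\rangle}J_{ab}\,\bm S_a\cdot\bm S_b
+\sum_{i<j}I_{ij}\,\sigma_i^z\sigma_j^z .
\label{eq:H}
\end{align}
Here $\langle ab\rangle$ runs over pairs of spins in different dimers. The bonds $J_{ab}$ and $I_{ij}$ may have any signs and any geometry. We assume $J=\min_iJ_i>0$ and put
\begin{equation}
J'=\frac12\max_i\sum_{a\in i}\sum_b|J_{ab}|,\qquad
I=\max_i\sum_j|I_{ij}|.
\end{equation}
The double chain of Ref.~\cite{NO} has $J=J_2$, $J'=2|J_1|+|J_3|$, and $B=I=0$. We call $\HH$ \emph{mirror symmetric} if it is invariant under the simultaneous interchange $\bs_i\leftrightarrow\bt_i$ for all $i$.

The three cases are the following.
\begin{itemize}
\item[(i)] $\HH$ is mirror symmetric, $B=I=0$, and $J'\le J$. The weaker condition (\ref{eq:psd}) below may replace the last inequality.
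\item[(ii)] $I=0$, $\Delta\equiv J-|B|>0$, and $J'\le\Delta/70$.
\item[(iii)] $B=0$, $I$ is arbitrary, and $J'\le J^2/(2700\Lambda)$, where $\Lambda=\max(J,I)$.
\end{itemize}
\emph{In each case, for every $N$ and $\beta$, the partition function is a known positive constant times the average of a product of explicit, local, nonnegative factors. The average is over random variables that can be generated exactly and efficiently.} The formula for case (i) is Eq.~(\ref{eq:Z1}), which holds in the limit of infinite Trotter number. The formula for cases (ii) and (iii) is Eq.~(\ref{eq:Z2}), which needs no extrapolation.

Before the proofs, we identify the ideas taken from earlier work. In case (i), the weights come in complex-conjugate pairs. This principle is standard for fermions \cite{Lang,Wu} and was recently developed for bosons \cite{Yu}. Xue, Cheng, and Ippoliti \cite{Xue} used it to reduce a bilayer to a single layer, which in general remains a many-body system. We show that the intradimer exchange can also decouple all the bonds within a layer, so that only single spins remain. In cases (ii) and (iii), we use Shearer's probability measure \cite{Shearer,Scott,Hofer} with a condition of the Gruber-Kunz type \cite{GK}. Our decomposition of the propagator resembles the decomposition of high-temperature Gibbs states by Bakshi \emph{et al.} \cite{BLMT}, and our sampler is recursive in the manner of Ref.~\cite{AJ}. The new point is that a suitable basis makes every term entrywise positive, a property that survives multiplication down to zero temperature.

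We begin with case (i). By the mirror symmetry, the coupling of dimers $i$ and $j$ has the form
\begin{equation}
K_{ij}(\bs_i\cdot\bs_j+\bt_i\cdot\bt_j)+X_{ij}(\bs_i\cdot\bt_j+\bt_i\cdot\bs_j).
\end{equation}
We regard $K$ and $X$ as symmetric matrices with zero diagonal. Suppose that there is a real diagonal matrix $c$ for which both of the following matrices are positive semidefinite:
\begin{equation}
A^{\pm}\equiv\operatorname{diag}(J_i)+X\pm(K+c)\succeq0 .
\label{eq:psd}
\end{equation}
The choice $c_i=\sum_j|K_{ij}+X_{ij}|-J_i$ makes both of them diagonally dominant whenever
\begin{equation}
\sum_j\max(|K_{ij}|,|X_{ij}|)\le J_i\quad\text{for all }i .
\end{equation}
Hence $J'\le J$ implies (\ref{eq:psd}). For uniform $J_i=J$, the choice $c=-J-\lambda_{\min}(K+X)$ gives another sufficient condition, in terms of extreme eigenvalues:
\begin{equation}
\lambda_{\max}(K-X)-\lambda_{\min}(K+X)\le2J .
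\label{eq:spec}
\end{equation}

Let $\bm T_i=\bs_i+\bt_i$ and $\bm D_i=\bs_i-\bt_i$. Since $\bm T_i^2-\bm D_i^2=4\bs_i\cdot\bt_i$ and $\bm T_i^2+\bm D_i^2=3$, we have
\begin{equation}
\HH+e_0=\frac14\sum_{i,j}\left(A^+_{ij}\,\bm T_i\cdot\bm T_j-A^-_{ij}\,\bm D_i\cdot\bm D_j\right),
\label{eq:TD}
\end{equation}
with $e_0=\frac34\sum_ic_i$. Take a time step $\delta=\beta/m$. By (\ref{eq:psd}), there are two independent real Gaussian fields $\bm a_i$ and $\bm b_i$ with zero mean, whose Cartesian components are independent and have covariance matrices $\delta A^+/2$ and $\delta A^-/2$, respectively. Define
\begin{equation}
G=\exp\sum_j\left({\rm i}\,\bm a_j\cdot\bm T_j+\bm b_j\cdot\bm D_j\right),
\end{equation}
and denote the average by $\E$. Odd orders in the fields vanish on average, and the second order reproduces Eq.~(\ref{eq:TD}). Thus
$\E G=1-\delta(\HH+e_0)+O(\delta^2)$, and $(\E G)^m\to{\rm e}^{-\beta(\HH+e_0)}$ as $m\to\infty$.

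With $\bm\xi_j=\bm b_j+{\rm i}\bm a_j$, the operator $G$ factorizes over single spins:
\begin{equation}
G=\prod_j{\rm e}^{\bm\xi_j\cdot\bs_j}\,{\rm e}^{-\bm\xi_j^*\cdot\bt_j}.
\end{equation}
Time reversal is antiunitary and reverses a spin $\bm s$, so it maps ${\rm e}^{\bm\xi\cdot\bm s}$ to ${\rm e}^{-\bm\xi^*\cdot\bm s}$. For any sequence of fields, the trace over $\bt_j$ is therefore the complex conjugate of the trace over $\bs_j$. Drawing independent fields for the steps $k=1,\dots,m$, we obtain
\begin{equation}
Z={\rm e}^{\beta e_0}\lim_{m\to\infty}\E\prod_j\left|\Tr Y_j\right|^2,\quad
Y_j=\prod_{k=1}^m{\rm e}^{\bm\xi_{jk}\cdot\bm s}.
\label{eq:Z1}
\end{equation}
Each $Y_j$ is a $2\times2$ matrix. This proves case (i). The same proof works for any spin $S$, with $S(S+1)$ in place of $3/4$.

The susceptibility can be measured with bounded estimators. Let $M=\sum_jT^z_j$. Since ${\rm e}^{{\rm i}\theta s^z}$ is invariant under time reversal, inserting ${\rm e}^{{\rm i}\theta M}$ in the trace gives the weight
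\begin{equation}
W(\theta)=\prod_j\left|\Tr{\rm e}^{{\rm i}\theta s^z}Y_j\right|^2
=\sum_{\mu=-N}^{N}W_\mu{\rm e}^{{\rm i}\mu\theta}.
\end{equation}
It is nonnegative, so $|W_\mu|\le W_0$. Sample the fields with the weight $W_0$. The mean of $W_\mu/W_0$ then tends to $Z_\mu/Z_0$, where $Z_\mu$ is the partition function at $M=\mu$. These ratios give the susceptibility per spin, $\chi=\beta\sum_\mu\mu^2Z_\mu/(2N\sum_\mu Z_\mu)$.

We turn to cases (ii) and (iii), where no such pairing is available. Here we keep the time step $\delta$ \emph{finite} and treat ${\rm e}^{-\delta\HH}$ exactly. We add a constant to $\HH$ so that its one-dimer terms become
$h_i=J_i(\bs_i\cdot\bt_i+\frac34)-BT_i^z$. The dimer basis of Ref.~\cite{NO} is
\begin{equation}
v_{1,2}=\frac{|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad
v_{3,4}=\frac{|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle}{\sqrt2}.
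\end{equation}
We use it only for estimates. For the world lines, we quantize $\bs$ along $z$ and $\bt$ along $x$:
\begin{equation}
|1\rangle,|2\rangle=\frac{|{\uparrow\downarrow}\rangle\pm|{\uparrow\uparrow}\rangle}{\sqrt2},\quad
|3\rangle,|4\rangle=-\frac{|{\downarrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2}.
\label{eq:basis}
\end{equation}
All overlaps $\langle p|v_l\rangle$ equal $\pm1/2$, and those with the singlet $v_4$ all equal $+1/2$.

The real operators $2S^x$, $2{\rm i}S^y$, and $2S^z$ of either spin permute the $v_l$ up to signs. We call them Pauli factors. The interdimer part of $-\HH$ is a sum of terms $\eta_\nu\kappa_\nu O_\nu O'_\nu$, where $\eta_\nu=\pm1$ and $O_\nu,O'_\nu$ are Pauli factors on two different dimers. An exchange bond gives three terms with $\kappa_\nu=|J_{ab}|/4$, and an Ising bond gives one with $\kappa_\nu=|I_{ij}|/4$. We call such a term, placed at a time in $[0,\delta]$, a vertex. In the Dyson series of ${\rm e}^{-\delta\HH}$, a dimer that meets $n$ vertices carries the matrix
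\begin{equation}
U={\rm e}^{-t_0h}O_1{\rm e}^{-t_1h}\cdots O_n{\rm e}^{-t_nh},\qquad\sum_lt_l=\delta .
\label{eq:word}
\end{equation}
We write $U^0={\rm e}^{-\delta h}$ and $q={\rm e}^{-\delta\Delta}$, with $\Delta=J$ in case (iii).

Our first task is to show that, for every $n$,
\begin{equation}
|\langle p|U|p'\rangle|\le\frac{1+3q}4,\qquad
\langle p|U^0|p'\rangle\ge\frac{1-3q}4 .
\label{eq:wb}
\end{equation}
Work in the basis $v_l$. Let $\mathcal L$ be the set of matrices whose absolute row sums and column sums are at most one. It is closed under products, and it contains the Pauli factors and the singlet projector $P$. The triplet block of ${\rm e}^{-th_i}$ has the entries ${\rm e}^{-tJ_i}\cosh tB$ and ${\rm e}^{-tJ_i}\sinh tB$ on $v_1,v_2$, and ${\rm e}^{-tJ_i}$ on $v_3$. Consequently
\begin{equation}
{\rm e}^{-th}=(1-{\rm e}^{-t\Delta})P+{\rm e}^{-t\Delta}L_t,\qquad L_t\in\mathcal L .
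\end{equation}
Inserting this in Eq.~(\ref{eq:word}) writes $U$ as a convex combination. The term without $P$ has the coefficient $q$, and its absolute entries sum to at most 4. Every other term has the form $LPL'$ with $L,L'\in\mathcal L$, and its absolute entries sum to at most 1. The absolute entries of $U$ thus sum to at most $1+3q$, while those of $U^0-P$ sum to at most $3q$. The overlaps stated below Eq.~(\ref{eq:basis}) now give (\ref{eq:wb}).

Next we choose the time step. Put $\delta_0=3/\Delta$ in case (ii) and $\delta_0=1/(8\Lambda)$ in case (iii). If $\beta\ge\delta_0$, take $m=\lfloor\beta/\delta_0\rfloor$, so that $\delta=\beta/m$ lies in $[\delta_0,2\delta_0)$. If $\beta<\delta_0$, take $m=1$. In that event the trace involves only diagonal elements, and all statements on matrix elements below refer to $p=p'$. We claim that there is a number $\rho\ge1$ such that
\begin{gather}
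|\langle p|U|p'\rangle|\le\rho\,\langle p|U^0|p'\rangle,\label{eq:rho}\\
\delta\left(\frac I4+\frac32\rho^2J'\right)\le\frac{15}{112}.\label{eq:small}
\end{gather}

In case (ii), let $x=\delta\Delta$. For $3\le x\le6$, Eq.~(\ref{eq:wb}) allows $\rho=(1+3q)/(1-3q)$. The derivative of $x\rho^2$ has the sign of $1-12xq/(1-9q^2)$, which increases with $x$. The maximum of $x\rho^2$ is therefore at an end point, and the end-point values are $5.48$ and $6.18$. For $x<3$, we have $\langle p|U^0|p\rangle\ge\langle p|P|p\rangle=1/4$, and we take $\rho=1+3q$. Then $x\rho^2\le x+6/{\rm e}+9/(2{\rm e})<6$ for $x\le2$, and $x\rho^2\le3(1+3{\rm e}^{-2})^2<6$ for $2\le x<3$. Thus $x\rho^2<6.2$ always, and (\ref{eq:small}) follows from $1.5\times6.2/70<15/112$.

In case (iii), the elements of ${\rm e}^{-th_i}$ are $(1-{\rm e}^{-tJ_i})/4$ off the diagonal and $(1+3{\rm e}^{-tJ_i})/4$ on it. In particular $\langle p|U^0|p'\rangle\ge(1-q)/4$. For $x=\delta J\le1/4$,
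\begin{equation}
\frac{1+3q}{1-q}\le1+\frac4{x+x^2/2}\le\frac4x .
\end{equation}
We take $\rho=4/x$ if $\beta\ge\delta_0$, and $\rho=4$ otherwise. Both choices give $\delta\rho^2\le128\Lambda/J^2$. The left side of (\ref{eq:small}) is then at most $1/16+192/2700<15/112$. The claim is proved.

We now group the vertices into clusters, which are sets connected through shared dimers. Let $|C|$ be the number of dimers in a cluster $C$. Put $r_\nu=16\rho^2/15$ for an exchange vertex and $r_\nu=16/15$ for an Ising vertex, and define
\begin{equation}
w_C=\prod_{\nu\in C}r_\nu\kappa_\nu\,dt_\nu,\quad
F_C=\prod_{\nu\in C}\frac{\eta_\nu}{r_\nu}\bigotimes_{i\in C}U_i .
\end{equation}
Sums over clusters are understood to include the time integrals. The Dyson series reads
\begin{equation}
{\rm e}^{-\delta\HH}=\sum_\Gamma\ \bigotimes_{C\in\Gamma}w_CF_C\bigotimes_{i\notin\Gamma}U_i^0 ,
\label{eq:dyson}
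\end{equation}
where $\Gamma$ runs over families of clusters with no dimer in common, and $i\notin\Gamma$ denotes the uncovered dimers.

Let $U_C^0=\bigotimes_{i\in C}U^0_i$. A dimer that meets an exchange vertex costs a factor $\rho$ by (\ref{eq:rho}), and each vertex meets two dimers. A dimer that meets only Ising vertices obeys (\ref{eq:rho}) with $\rho=1$, because $\sigma^z$ is diagonal and, in case (iii), ${\rm e}^{-th}$ has nonnegative elements for all $t$. Hence, in the basis (\ref{eq:basis}),
\begin{equation}
|F_C|\le\tfrac{15}{16}\,U_C^0\quad\text{entry by entry.}
\label{eq:F}
\end{equation}
Although $F_C$ has both signs, $U_C^0+F_C$ is positive. It remains to rewrite Eq.~(\ref{eq:dyson}) in terms of these positive matrices.

For this purpose we need two bounds on $\pi_C\equiv(3/2)^{|C|-1}w_C$:
\begin{equation}
\sum_{C\ni i}\pi_C\le\frac13,\qquad\sum_{C\ni i}|C|\,\pi_C\le\frac{13}{15}.
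\label{eq:pi}
\end{equation}
Place vertices on $[0,\delta]$ by a Poisson process with the rates $2r_\nu\kappa_\nu$. By (\ref{eq:small}), the mean number of vertices at any dimer is at most $2/7$. The cluster through $i$ equals $C$ with the probability $P_i(C)=2^nw_C{\rm e}^{-y}$. Here $n\ge|C|-1$ is the number of vertices of $C$, and $y\le2|C|/7$ is the mean number of Poisson vertices that touch its dimers. Since ${\rm e}^{-2/7}>3/4$, we find
\begin{equation}
\pi_C\le\tfrac43P_i(C).
\label{eq:dom}
\end{equation}
The dimer $i$ is isolated with probability at least $3/4$, which gives the first bound. Its connected component is dominated by a branching process with mean offspring $2/7$, so its mean size is at most $7/5$. Thus $\sum_C|C|P_i(C)\le7/5-3/4$, which gives the second bound.

For a set $A$ of dimers, define $\Xi(A)=\sum_{\Gamma\subset A}\prod_{C\in\Gamma}(-w_C)$. Separating the cluster through $i\in A$, we get
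\begin{equation}
\Xi(A)=\Xi(A\setminus i)-\sum_{i\in C\subset A}w_C\,\Xi(A\setminus C).
\label{eq:rec}
\end{equation}
We show by induction on $|A|$ that $\Xi(A)>0$ and
\begin{equation}
u(A,i)\equiv\frac23\,\frac{\Xi(A\setminus i)}{\Xi(A)}\le1 .
\end{equation}
The empty set has $\Xi=1$. Removing one dimer at a time, the induction hypothesis gives $\Xi(A\setminus C)\le(3/2)^{|C|-1}\,\Xi(A\setminus i)$. Equations (\ref{eq:rec}) and (\ref{eq:pi}) then yield $\Xi(A)\ge\frac23\Xi(A\setminus i)$, as required.

Shearer's measure on the families in $A$ is
\begin{equation}
\mathcal P_A(\Gamma)=\Xi(A\setminus\Gamma)\prod_{C\in\Gamma}w_C\ \ge0 .
\label{eq:shearer}
\end{equation}
Expanding $\Xi$ shows that its total mass is $\sum_\Gamma\prod_{C\in\Gamma}(w_C-w_C)=1$. The same identity on $A\setminus\Gamma_0$ shows that the families containing a given $\Gamma_0$ have the total weight $\prod_{C\in\Gamma_0}w_C$. Now draw $\Gamma$ from this measure on the whole lattice, and put
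\begin{equation}
G(\Gamma)=\bigotimes_{C\in\Gamma}\left(U_C^0+F_C\right)\bigotimes_{i\notin\Gamma}U^0_i .
\end{equation}
Expand the product, and let $\Gamma_0$ be the subfamily on which $F_C$ is chosen. The average then reproduces Eq.~(\ref{eq:dyson}) term by term, so $\E G={\rm e}^{-\delta\HH}$ exactly. With independent families $\Gamma_1,\dots,\Gamma_m$, we arrive at
\begin{equation}
Z=\E\sum_{\bm p_1,\dots,\bm p_m}\ \prod_{k=1}^m\langle\bm p_k|G(\Gamma_k)|\bm p_{k+1}\rangle ,
\label{eq:Z2}
\end{equation}
where the $\bm p_k$ are products of the states (\ref{eq:basis}) and $\bm p_{m+1}=\bm p_1$. By (\ref{eq:F}), each term is the positive weight of independent dimers, multiplied by one factor between $1/16$ and $31/16$ for each cluster. Each factor is computed from products of $4\times4$ matrices.

The signed sum $\Xi$ appears in (\ref{eq:shearer}), so we must show that $\Gamma$ can be generated without evaluating it. First, a cluster through $i$ can be drawn with the probabilities $\pi_C$. With probability $\frac43\sum_CP_i(C)\le\frac13$, grow the Poisson cluster of $i$ conditioned to be nonempty. Keep it with the explicit probability $3\pi_C/[4P_i(C)]$, which is at most one by (\ref{eq:dom}).

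Second, we can toss a coin whose success probability is exactly $u(A,i)$. Equation (\ref{eq:rec}) is equivalent to
\begin{equation}
u(A,i)=\frac23+\sum_{i\in C\subset A}\pi_C\prod_{l=1}^{|C|}u(A_l,i_l),
\label{eq:coin}
\end{equation}
where $i_1,i_2,\dots$ are the dimers of $C$ and $A_l=A\setminus\{i_1,\dots,i_{l-1}\}$. Declare success with probability $2/3$. With probability $\pi_C$, select $C$ instead, and declare success if $C\subset A$ and the $|C|$ coins on the right, tossed recursively and independently, all succeed. Otherwise declare failure. By (\ref{eq:pi}), a call generates at most $13/15$ further calls on average, so the mean total number of calls is at most $15/2$. The success probabilities obey Eq.~(\ref{eq:coin}). Its right side is a contraction in the maximum norm for arguments in $[0,1]$, so they equal $u$.

Finally, we add the dimers one at a time. Suppose that $\Gamma$ has the law $\mathcal P_A$, and let $R=A\setminus\Gamma$ and $i\notin A$. Draw $C\ni i$ with probability $\pi_C$. If $C\subset R\cup i$, adjoin it with probability $(2/3)^{|C|-1}\,\Xi(R\setminus C)/\Xi(R)$, which requires $|C|-1$ coins. In total, $C$ is adjoined with probability $w_C\Xi(R\setminus C)/\Xi(R)$. By (\ref{eq:rec}), nothing is adjoined with probability $\Xi(R\cup i)/\Xi(R)$. The new family therefore has the law $\mathcal P_{A\cup i}$. For a bounded coordination number, the mean cost is $O(N)$ per time step. This completes the proof of cases (ii) and (iii).

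In a simulation, the configuration consists of the $\bm p_k$ and the independent random numbers used by this procedure. They can be updated by the Metropolis rule with the positive weight in Eq.~(\ref{eq:Z2}). If $O$ is a product of two Pauli factors, inserting it preserves the form (\ref{eq:word}). Its estimator $\langle\bm p|OG|\bm p'\rangle/\langle\bm p|G|\bm p'\rangle$ is thus at most $(31\rho)^2$ in absolute value, which is bounded uniformly in $N$ and $\beta$. The magnetization and the susceptibility follow from such estimators.

The proof also gives a sign rule. For every $t\ge\delta_0$, \emph{all} elements of ${\rm e}^{-t\HH}$ in the basis (\ref{eq:basis}) are strictly positive. By the Perron-Frobenius theorem, the ground state is unique and has positive amplitudes in this basis, whatever the pattern of frustration.

Let us compare the three ranges with the models of KCuCl$_3$. The ladder of Ref.~\cite{NO}, with $J_1=12.3$~K and $J_2=4J_1$, is mirror symmetric and has $J'=J/2$. By case (i), it stays sign-free under any additional mirror-symmetric bonds that raise $J'$ by up to $24$~K. These may be diagonal bonds or frustrated bonds between the ladders.

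For the three-dimensional network, M\"uller and Mikeska \cite{MM} obtained approximately the following bonds, in units of $J$. Each of the two neighbors along $(100)$ is joined by two legs of $-0.005$ and a diagonal of $0.10$. Each of the two neighbors along $(201)$ is joined by a bond of $0.19$. Each of the four neighbors of the type $(1\frac12\frac12)$ is joined by bonds of $0.20$ and $0.04$. This gives $J'\approx0.78J$. Write $\HH=\HH_{\rm s}+\HH_{\rm a}$, where $\HH_{\rm s}$ is the average of $\HH$ and its mirror image. Averaging does not increase $J'$, so the frustrated three-dimensional model $\HH_{\rm s}$ belongs to case (i).

The remainder $\HH_{\rm a}$ consists of terms $\bm T_i\cdot\bm D_j$, which change the number of triplets by one. It alters neither the first-order triplet dispersion nor the sum of the bonds, which fixes the Curie-Weiss temperature. It has no first-order effect on $\chi$ at any temperature, because the mirror operation reverses its sign and leaves $M$ unchanged. We have not bounded its second-order effect. The full Hamiltonian of KCuCl$_3$ lies far outside range (ii), and we do not claim that it is sign-free.

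Case (i) also covers standard frustrated bilayers without crossed bonds. The adjacency spectrum lies in $[-3,6]$ for the triangular lattice and in $[-2,4]$ for the kagome lattice. Condition (\ref{eq:spec}) therefore admits antiferromagnetic intralayer bonds up to $2J/9$ and $J/3$, respectively. Case (iii) shows that the second construction is not confined to nearly independent dimers. At $J'=0$, the sector with all $T_i^z=0$ is the transverse-field Ising model with arbitrary couplings, including its ordered phases and critical points. Around each of these models there is an explicit range of Heisenberg bonds that causes no sign problem.

As a last remark, we show that case (ii) cannot be reached by the usual strategy of changing the dimer basis until all off-diagonal elements of $\HH$ are real and nonpositive. Take seven dimers, and join every pair of $\bs$ spins by a bond $\epsilon>0$, however small. Choose any orthonormal basis on each dimer. Let $\mathcal U_i$ be the set of complex vectors $\langle p|\bs_i|p'\rangle$ with $p\ne p'$. It is closed under complex conjugation. The real and imaginary parts of its members span at least a plane, since otherwise two independent components of $\bs_i$ would both be diagonal and would commute.

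The elements of $\HH$ that change two dimers are $\epsilon\,\bm z\cdot\bm z'$, with $\bm z\in\mathcal U_i$ and $\bm z'\in\mathcal U_j$. Suppose that they are all real and nonpositive. If every $\bm z\in\mathcal U_i$ were purely imaginary, then $-\bm z\in\mathcal U_i$, and all the products $\bm z\cdot\bm z'$ would vanish. We would have two planes in $\mathbb R^3$ with every vector of one orthogonal to every vector of the other, which is impossible. Each dimer therefore has a vector $\bm z_i$ with $\bm x_i=\operatorname{Re}\bm z_i\ne0$, and
\begin{equation}
2\,\bm x_i\cdot\bm x_j=\operatorname{Re}\left(\bm z_i\cdot\bm z_j+\bm z_i\cdot\bm z_j^*\right)\le0 .
\end{equation}
But $\mathbb R^3$ contains at most six nonzero vectors with pairwise nonpositive products. No such basis exists, although Eq.~(\ref{eq:Z2}) applies for small $\epsilon$.

In summary, we have extended sign-free QMC from the double spin chain in zero field to frustrated dimer networks of any dimension. For mirror-symmetric bonds, the total interdimer exchange may be as large as the intradimer one, which covers the symmetrized model of KCuCl$_3$. For arbitrary bonds, there is an exact positive representation in a range of couplings independent of the size and the temperature. It persists in a magnetic field, or in the presence of strong Ising bonds.

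Two questions remain. Positivity does not bound the autocorrelation time, and the practical efficiency of both representations has yet to be tested. Also, the constant $1/70$ comes from the worst-case estimate (\ref{eq:wb}), which ignores the decay of a triplet between vertices. We do not know whether a sharper treatment can reach the unsymmetrized bonds of KCuCl$_3$.

\end{document}
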